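\documentclass[journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Communicating the sum of three sources to three terminals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study directed acyclic networks with unit capacity edges in which three terminals request the sum of three independent sources. Ramamoorthy and Langberg proved that the request can be met whenever every source is joined to every terminal by two edge-disjoint paths. We give a short proof of their theorem. Either some node is connected to five of the six sources and terminals, and plain addition on a subgraph suffices, or all three sources can be multicast to a private region around each terminal, where they are added. The only outside result used is Menger's theorem. The proof works over every finite field and yields a deterministic linear time algorithm.
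\end{abstract}

\begin{IEEEkeywords}
network coding, function computation, sum-networks, multicast.
\end{IEEEkeywords}

\section{Introduction}

This paper concerns the computation of a sum over a directed acyclic network. Each source holds one symbol of a finite field, each edge can carry one symbol, and each terminal must recover the sum of the source symbols. The question is how many edge-disjoint paths between each source and each terminal guarantee that this can be done.

With at most two sources or at most two terminals, one path per pair is enough \cite{R08}. With three of each, Ramamoorthy and Langberg showed that one path is not enough and that two paths are \cite{LR09,LR10,RL13}. The sufficiency of two paths is the main theorem of \cite{RL13}, and its known proofs rest on a detailed classification of networks.

Three paths per pair would make the problem easy, since one could then multicast all the sources to every terminal. With two paths this may be impossible: a terminal may have only two incoming edges. Our observation is that, apart from one easy case, the obstruction lies entirely in a part of the network that serves a single terminal. The three sources can be multicast \emph{as far as that part}, and from there on only their sum has to be carried.

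\subsection{Main Contributions}

\begin{itemize}
\item[i)] {\it A short proof of the two-path theorem.}\\
The proof has two cases. The new step is Lemma~\ref{lem:three}, a cut argument of a few lines. It replaces the classification of networks that occupies most of the proof in \cite{RL13}.
\item[ii)] {\it One construction for all alphabets.}\\
The construction is deterministic, takes linear time, and works over any prescribed finite field. Applied to the binary field, it also gives the strengthening due to Shenvi and Dey \cite{SD10}, that additions and subtractions suffice.
\end{itemize}

Section~\ref{sec:back} reviews earlier proofs and identifies the ideas taken from them. Section~\ref{sec:model} fixes the model. The theorem is stated in Section~\ref{sec:main} and proved there and in Section~\ref{sec:case2}. Section~\ref{sec:disc} closes with some remarks.

\section{Background and Related Work}
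\label{sec:back}

Ahlswede et al.\ \cite{ACLY} showed that multicast with network coding is governed by minimum cuts, and Jaggi et al.\ \cite{Jaggi} gave an algorithm that builds a linear multicast code one edge at a time. Sum-networks with two sources or two terminals were solved by Ramamoorthy \cite{R08}. Rai and Dey \cite{RD12} showed that linear solvability of a sum-network is preserved when all edges are reversed.

The two-path theorem first appeared in \cite{LR09}, and its proof was simplified in \cite{LR10,RL13}. The proof in \cite{RL13} reduces to graphs whose internal nodes have degree at most three, and labels each node by the numbers of sources and terminals connected to it. Three labels are handled directly. The remaining networks are classified by which pairs of sources and pairs of terminals occur together at a node, and then by the degree sequence of an auxiliary bipartite graph. Some classes are solved by explicit codes in odd characteristic, and one by a random code over a large field of characteristic two.

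Shenvi and Dey \cite{SD10} characterized the solvable networks with three sources and three terminals. Their analysis is organized by the number of source-terminal pairs that one edge can disconnect, and it draws on their coding schemes for the double-unicast problem \cite{SD09}. It shows in particular that two paths per pair allow a code with coefficients $0,\pm1$ over any field. Song et al.\ \cite{SYCF,SCYF} obtained another characterization by decomposing the network into regions and analyzing partitions of the set of regions. Both characterizations say more than the two-path theorem, and we do not reprove them.

Several ingredients below come from these works. The node labels and the division into an easy and a hard case are those of \cite{RL13}. Lemma~\ref{lem:easy} is Cases 0--2 of that paper, proved here in one step by combining reversal \cite{RD12} with a mirror image of the greedy encoding of \cite{RL13}. The idea of finishing the computation in a part of the network private to one terminal appears in the leaf sets of \cite{RL13}. It also appears, in a form closer to ours, in the terminal-separable networks of \cite{SYCF,SCYF}, where it is noted that other networks reduce to fewer terminals. Lemma~\ref{lem:code} is the algorithm of \cite{Jaggi} in a simple special case, which we prove in full. What we have not found in earlier work is Lemma~\ref{lem:three} and the resulting reduction of the whole hard case to ordinary multicast.

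\section{Network coding model}
\label{sec:model}

The network is a finite directed acyclic graph $G=(V,E)$, possibly with parallel edges, with sources $s_1,s_2,s_3$ and terminals $t_1,t_2,t_3$. As in \cite{RL13}, no edge enters a source or leaves a terminal. This loses no generality, since a new source or terminal can be attached to an old one by two parallel edges. A node $u$ \emph{reaches} $v$ if there is a directed path from $u$ to $v$. Every node reaches itself.

Source $s_i$ holds a symbol $X_i$ of a finite field $\mathbb F$. In a \emph{linear network code}, each edge carries a linear combination of the symbols available at its tail. These are $X_i$ if the tail is $s_i$, and the symbols on the incoming edges otherwise. Each edge thus carries a linear form in $X_1,X_2,X_3$, which involves only the sources that reach its tail. Edges not mentioned in a construction carry $0$. In running times, a field operation counts as one step.

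We use Menger's theorem in the following form \cite{FF}: if no set of fewer than $k$ edges meets every $s$--$d$ path of a directed graph, then there are $k$ edge-disjoint $s$--$d$ paths. They can be found by $k$ searches for an augmenting path.

\section{Case of three sources and three terminals}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Suppose that each of the three sources of $G$ is joined to each of the three terminals by two edge-disjoint paths. Then, over every finite field, there is a linear network code with which all terminals recover $X_1+X_2+X_3$. A deterministic algorithm finds such a code in $O(|V|+|E|)$ steps.
\end{theorem}

\begin{remark}
This contains the main theorem (Theorem~3) of \cite{RL13}, where the field is chosen to suit the network and the algorithm may be randomized.
\end{remark}

\subsection{Node labels}

Let $c_s(v)$ be the number of sources that reach $v$, and let $c_t(v)$ be the number of terminals that $v$ reaches. The proof splits according to whether $c_s(v)+c_t(v)\ge5$ for some node $v$.

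\subsection{Case analysis}

\subsubsection{Case 1}
Some node $v$ has $c_s(v)+c_t(v)\ge5$. Here one path per source-terminal pair is enough.

\begin{lemma}
\label{lem:easy}
In Case 1, $G$ has a subgraph $H$ that contains exactly one $s_i$--$t_j$ path for each $i$ and $j$.
\end{lemma}

\begin{proof}
The hypothesis and the conclusion are unchanged if we reverse all edges and exchange sources with terminals. So assume $c_s(v)=3$ and $c_t(v)\ge2$. Let $U$ consist of $v$ and the terminal that $v$ does not reach, if there is one. Then $|U|\le2$, every source reaches all of $U$, and no member of $U$ reaches another.

Let $R(x)$ be the set of members of $U$ that a node $x$ reaches. At each $x\notin U$ with $R(x)\ne\emptyset$, keep one edge $x\to y$ with $R(y)=R(x)$ if there is such an edge. Otherwise $|R(x)|=2$, and we keep two edges $x\to y$ and $x\to y'$ for which $R(y)$ and $R(y')$ are the two singletons in $R(x)$. Either way, the sets at the heads of the kept edges partition $R(x)$. By induction in reverse topological order, the kept edges contain exactly one path from $x$ to each member of $R(x)$.

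To obtain $H$, add a tree directed from $v$ to the terminals that $v$ reaches. Every node $x\ne v$ of this tree has $R(x)=\emptyset$, so it touches no kept edge. The tree therefore extends the unique path from each source to $v$ in exactly one way to each of these terminals, and it creates no new path to a terminal in $U$.
\end{proof}

On its outgoing edges in $H$, let each source send its symbol, and let every other node send the sum of what it receives. The coefficient of $X_i$ in the sum received at $t_j$ is the number of $s_i$--$t_j$ paths in $H$, which is $1$. This settles Case 1.

\subsubsection{Case 2}
Every node $v$ has $c_s(v)+c_t(v)\le4$. This is the subject of the next section.

\section{Analysis of Case 2}
\label{sec:case2}

\begin{definition} {\it Region of a terminal.}
The region $D_j$ is the set of nodes that are reached by all three sources and that reach $t_j$. An \emph{entry path} of $D_j$ is a path from a source whose last node is its only node in $D_j$.
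\end{definition}

The region $D_j$ contains $t_j$ and no source. The three regions are disjoint, since a node in two of them would have $c_s+c_t\ge5$. If $u$ is the tail of an edge on an entry path of $D_j$, then $u$ reaches $t_j$ but is not in $D_j$. Hence
\begin{equation}
\label{eq:tail}
c_s(u)\le2\quad\text{for every tail $u$ on an entry path.}
\end{equation}

\begin{lemma}
\label{lem:three}
Each region $D_j$ has three edge-disjoint entry paths, one from each source.
\end{lemma}

\begin{proof}
Stopping the given $s_i$--$t_j$ paths at their first nodes in $D_j$ yields two edge-disjoint entry paths from each source $s_i$. Delete the edges with tail in $D_j$, merge $D_j$ into one node $d$, and add a node $s$ with one new edge to each source. The $s$--$d$ paths are the entry paths, each preceded by a new edge. By Menger's theorem, it suffices to show that no set $C$ of at most two edges meets all of them.

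Suppose that $C$ does. For some source, the new edge into it is not in $C$, so $C$ consists of one edge from each of its two entry paths. Thus $C$ contains no new edge, and the same conclusion holds for every source. An edge of $C$ then lies on entry paths from all three sources, contradicting \eqref{eq:tail}.
\end{proof}

Fix three such paths for each region. We now multicast along these nine paths.

\begin{lemma}
\label{lem:code}
There is a linear code on the union of the nine paths such that, for each $j$, the last edges of the three paths of $D_j$ carry linearly independent forms.
\end{lemma}

\begin{proof}
Assign forms to the edges in topological order. The \emph{current form} of a path is the form on its most recently assigned edge, and is initially the symbol of its source. We keep the three current forms of each region independent, as they are at the start.

Let $e$ be the next edge and $u$ its tail. Let $J$ be the set of indices $j$ such that a path of $D_j$ uses $e$. For $j\in J$ this path is unique. Let $Y_j$ be its current form, and let $W_j$ be the span of the other two current forms of $D_j$. Then $Y_j$ is available at $u$ and $Y_j\notin W_j$. We need to send on $e$ a form that lies outside $W_j$ for all $j\in J$.

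If one of the $Y_j$ has this property, send it. This happens when $|J|=1$. It also happens when $|J|=3$: then $c_t(u)=3$, so $c_s(u)=1$, and the $Y_j$ are nonzero multiples of one source symbol. In the remaining situation $J=\{j,k\}$, with $Y_j\in W_k$ and $Y_k\in W_j$. Then $Y_j+Y_k$ lies in neither $W_j$ nor $W_k$, and we send it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to add inside each region. Fix $j$, and let $Z_1,Z_2,Z_3$ be the independent forms that Lemma~\ref{lem:code} delivers to $D_j$. Write
\begin{equation}
\label{eq:decode}
X_1+X_2+X_3=a_1Z_1+a_2Z_2+a_3Z_3 .
\end{equation}
At each node of $D_j$ other than $t_j$, select the first edge of a path to $t_j$. Its head is again in $D_j$, so the selected edges form a tree directed into $t_j$. The node at which $Z_i$ arrives multiplies it by $a_i$. Each node adds these terms to what it receives on the tree and passes the total on. Thus $t_j$ obtains \eqref{eq:decode}.

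The three trees lie in disjoint regions. Their edges have tails with $c_s=3$, so by \eqref{eq:tail} they share no edge with the nine paths. No edge has therefore been assigned twice, and Case 2 is settled.

In either case the algorithm performs a bounded number of graph searches, including three augmenting path searches per region, and a bounded number of field operations per edge. It takes $O(|V|+|E|)$ steps.
\end{proof}

The following strengthening, first proved in \cite{SD10}, can be read off from the same construction.

\begin{corollary}
Under the hypothesis of Theorem~\ref{thm:main}, there is a code that uses only the coefficients $0,\pm1$ and delivers the sum over every abelian group.
\end{corollary}

\begin{proof}
Case 1 uses only additions. In Case 2, run the construction over $\mathbb F_2$. By \eqref{eq:tail}, each edge of the nine paths carries a form $X_a$ or $X_a+X_b$. Let it carry the same expression over the group. This is possible because each edge either forwards a form, or produces one of $X_a$, $X_b$, $X_a+X_b$ from the other two, which takes one addition or subtraction.

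Over $\mathbb F_2$, an odd number of the nonzero terms on the right of \eqref{eq:decode} are single symbols. Up to renumbering, these nonzero terms therefore form one of the sets
\begin{gather*}
\{X_1,\,X_2,\,X_3\},\qquad \{X_1,\,X_2+X_3\},\\
\{X_1,\,X_1+X_2,\,X_1+X_3\}.
\end{gather*}
Over the group, add the terms in the first two cases. In the third, use $(X_1+X_2)+(X_1+X_3)-X_1$.
\end{proof}

\section{Discussion and Future Work}
\label{sec:disc}

We have shown that the two-path theorem follows from a subgraph with unique paths in one case and from ordinary multicast in the other. The second path between each source and terminal is used only in Lemma~\ref{lem:three}. This locates the difference between one path and two. In the unsolvable network of \cite{RL13}, one terminal has just two incoming edges, each reached by two sources, so the conclusion of that lemma fails.

We end with two directions in which the argument stops.
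\begin{itemize}
\item The proof of Lemma~\ref{lem:three} does not depend on the number of terminals, but that of Lemma~\ref{lem:easy} does. With four terminals, replacing two of them by a common ancestor leaves three targets, and the new target need not have two edge-disjoint paths from each source.
\item Our proof gives a sufficient condition only. It would be interesting to derive the characterizations of \cite{SD10,SCYF} just as briefly, by examining the cuts of size two that can occur in Lemma~\ref{lem:three} when some pairs have only one path.
\end{itemize}

\end{document}
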